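# Limit laws for increasing paths in random temporal graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broutin, Kamčev and Lugosi found the first-order asymptotics of six extremal lengths of increasing paths in a randomly edge-ordered $G(n,c\log n/n)$. We determine all six up to an additive $O_{\mathbb P}(1)$ and identify their limit laws. We also find the limiting probability of temporal connectivity in its critical window. Finally, we determine the asymptotic length of the longest increasing path for constant $p$, solving a problem of Angel, Ferber, Sudakov and Tassion.

## 1. Introduction

Order the edges of $G(n,p)$ uniformly at random. A path is *increasing* if its edges occur in increasing order. Let $L(u,v)$ and $\ell(u,v)$ be the greatest and least length of an increasing path from $u$ to $v$, with $L=0$ and $\ell=\infty$ if there is none. Put
$$L_0=L(1,2),\qquad L_1=\max_{v\ne1}L(1,v),\qquad L_2=\max_{u\ne v}L(u,v).$$
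Define $D_0,D_1,D_2$ in the same way from $\ell$. Thus $D_2$ is the temporal diameter.

### 1.1 Previous results

Let $\alpha(c)$ solve $x\log(x/(ec))=1$. For $c>1$, let $\gamma(c)<\beta(c)$ solve $x\log(x/(ec))=-1$. Then $\gamma(c)<c<\beta(c)<ec<\alpha(c)$. For $p=c\log n/n$, Broutin, Kamčev and Lugosi [7] proved that, in probability,
$$\frac{L_0}{\log n}\to\beta(c)\ \ (c>1),\qquad \frac{L_1}{\log n}\to ec,\qquad \frac{L_2}{\log n}\to\alpha(c),\qquad \frac{D_r}{\log n}\to\gamma(c-r)\ \ (c>r+1).$$
Some of these results were recently extended, again to first order, to block models [9] and inhomogeneous random graphs [8]. I know of no earlier determination of a second-order term. Casteigts, Raskin, Renken and Zamaraev [10] showed that the threshold for $D_r<\infty$ is $np\sim(r+1)\log n$.

Angel, Ferber, Sudakov and Tassion [4] proved $L_2\sim enp$ for $\log n/n\ll p\ll1$. For constant $p$ their method gives about $(1-e^{-ep})n$, and they left the true asymptotics as an open problem. For $p=1$, Martinsson [15], following Lavrov and Loh [14], proved that $L_2=n-1$ with high probability (whp).

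### 1.2 The limit objects

In the *Yule tree*, a root is born at time $0$ and every individual gives birth at rate $1$. Let $\mathcal T(s)$ be the set of individuals born by time $s$, and let $|y|$ be the generation of $y$. For $0<a<e$, let $W_a$ be the limit of the martingale
$$W_a(s)=e^{-as}\sum_{y\in\mathcal T(s)}a^{|y|}.$$
Let $\Gamma_1<\Gamma_2<\cdots$ be a rate-one Poisson process on $(0,\infty)$. With independent copies $W_i,\widetilde W_i$ of $W_a$, put
$$\mathcal P_a=\{\Gamma_i^{\,a}(W_i+a\widetilde W_i):i\ge1\}.$$
For $r\in\{0,1,2\}$, take independent random sets $\mathcal W,\mathcal W'$, of which $r$ are copies of $\mathcal P_a$ and $2-r$ are copies of the singleton $\{W_a\}$. Define
$$F_r(a,\lambda)=\mathbb E\prod_{w\in\mathcal W}\prod_{w'\in\mathcal W'}\bigl(1-e^{-\lambda ww'}\bigr).$$

For $a>e$, take independent Yule trees $\mathcal T_i,\mathcal T'_j$ and an independent copy $\Gamma'$ of $\Gamma$. Define
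$$\Xi_a=\sum_{i,j\ge0}\#\bigl\{(y,y')\in\mathcal T_i(\Gamma_{i+1}/a)\times\mathcal T'_j(\Gamma'_{j+1}/a):|y|+|y'|=i+j\bigr\}$$
and $\chi(a)=\mathbb E[1/\Xi_a]$. We will see that $1\le\Xi_a<\infty$ almost surely, so $0<\chi(a)\le1$. Finally, put
$$\Lambda(x,c)=x\log n-\frac{\log\log n}{2\log(x/c)}.$$

### 1.3 New results

In the following statements $z=z_n$ is any bounded sequence, chosen in Theorems 1 and 2 so that $k$ is an integer.

**Theorem 1 (longest paths).** Let $p=c\log n/n$ with $c>0$ fixed.

**(a)** Let $c>1$, $\beta=\beta(c)$ and $a=\beta/c$. Then $L_0=\Lambda(\beta,c)+O_{\mathbb P}(1)$. For $k=\Lambda(\beta,c)+z$,
$$\mathbb P(L_0\ge k)=F_0\Bigl(a,\frac{a^{-z}}{(1-1/a)\sqrt{2\pi\beta}}\Bigr)+o(1).$$

**(b)** We have $L_1=ec\log n-\frac32\log\log n+O_{\mathbb P}(1)$. For $k=ec\log n-\frac32\log\log n+z$,
$$\mathbb P(L_1<k)=\mathbb E\exp\bigl(-C_*(ec)^{-3/2}e^{-z}Z\bigr)+o(1).$$
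Here $C_*>0$ is an absolute constant, and $Z>0$ is the derivative martingale limit defined in Section 5.1.

**(c)** Let $\alpha=\alpha(c)$ and $a=\alpha/c$. Then $L_2=\Lambda(\alpha,c)+O_{\mathbb P}(1)$. For $k=\Lambda(\alpha,c)+z$,
$$\mathbb P(L_2<k)=\exp\Bigl(-\frac{\chi(a)\,a^{-z}}{\sqrt{2\pi\alpha}}\Bigr)+o(1).$$

**Theorem 2 (shortest paths).** Let $r\in\{0,1,2\}$ and $p=c\log n/n$ with $c>r+1$. Put $\gamma=\gamma(c-r)$ and $a=\gamma/(c-r)$. Then $D_r=\Lambda(\gamma,c-r)+O_{\mathbb P}(1)$. For $k=\Lambda(\gamma,c-r)+z$,
$$\mathbb P(D_r\le k)=F_r\Bigl(a,\frac{a^{-z}}{(1-a)\sqrt{2\pi\gamma}}\Bigr)+o(1).$$

All six limit laws have unbounded support. Hence none of the six variables is whp confined to a bounded number of values, and the error $O_{\mathbb P}(1)$ is optimal.

**Theorem 3 (critical windows).** If $np=(r+1)\log n+z$, then $\mathbb P(D_r<\infty)=F_r(1,e^z)+o(1)$. In particular, for $np=3\log n+z$, the probability of temporal connectivity is
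$$\mathbb E\prod_{i,j\ge1}\bigl(1-\exp(-e^z\Gamma_i\Gamma'_j)\bigr)+o(1).$$

For $r=0,1$ these laws agree with Janson's laws for first-passage percolation [12]; the new case is $r=2$. The case $r=0$ shows that Theorem 1(a) needs the strict inequality $c>1$.

**Theorem 4 (constant $p$).** Fix $p\in(0,1]$, and let $x_p\in(0,1]$ be the unique solution of $x(1-x)^{(1-x)/x}=p$. Then $L_r/n\to x_p$ in probability for $r=0,1,2$.

For example, $x_{1/2}\approx0.773$, whereas $1-e^{-e/2}\approx0.743$.

**Methods and credit.** The main new tool is Lemma 7, an overlap estimate that loses only a constant factor. Restricting to paths with nearly linear labels follows [1, 7]. Lemma 5 adapts McDiarmid's edge-by-edge comparison [16]. The reduction of the diameter to a few slow vertices parallels Bhamidi and van der Hofstad [5]. The coefficient $3/2$ in Theorem 1(b) is the one known for random recursive trees [2]. Section 7 uses Frieze's idea [11] of boosting a weak second moment bound by concentration.

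## 2. Preliminaries

By passing to subsequences, we may assume that $z$ converges whenever this is convenient.

### 2.1 The Poisson model

Let $\Pi$ be a Poisson process on $E(K_n)\times\mathbb R$ in which each edge receives points at rate $1/n$. A *journey* of length $k$ is a path $v_0\dots v_k$ of $K_n$ together with times $s_1<\dots<s_k$. It is *present* if all its points $(v_{i-1}v_i,s_i)$ belong to $\Pi$. Journeys that we count or use to join vertices are always meant to be present.

Suppose $r$ endpoints are free and the other $2-r$ are prescribed. The expected number of journeys of length $k$ in a time window of length $T$ is at most
$$n^{r-1}T^k/k!.\tag{1}$$
For $k=O(\log n)$ this bound is asymptotically exact, even if $O(\log^2n)$ vertices are forbidden as interior vertices.

Let $a=x/c\neq1$, $k=\Lambda(x,c)+z$ and $T=c\log n+s$, with $z,s$ bounded. Stirling's formula gives
$$\frac{T^k}{k!}=(1+o(1))\,n^{x\log(ec/x)}\,\frac{a^{-z}e^{as}}{\sqrt{2\pi x}}.\tag{2}$$

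By the Mecke formula, the expectation of a sum over present journeys $P$ is computed by integrating over $P$ and replacing $\Pi$ by $\Pi\cup P$. We call this *planting* $P$.

In Sections 4–6 we put $t=-n\log(1-p)=np+o(1)$. Label each edge by its first point after time $0$, and keep the edges with label at most $t$. This produces the random temporal graph $G$. Its increasing paths are journeys in $[0,t]$. Conversely, a planted journey of length $k$ in $[0,t]$ fails to be an increasing path of $G$ with probability at most $kt/n$. This gives a transfer principle.

**(T)** If the present members of a family of journeys in $[0,t]$ have expected total length at most $n^{o(1)}$, then whp all of them are increasing paths of $G$.

For a family of journeys of length at least $2$, let $N$ count the present members and put $\mu=\mathbb EN$. Let $\Delta$ be the expected number of ordered pairs of distinct present members that share a point. The Harris and Janson inequalities [13, §2.2] give
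$$e^{-\mu}\le\mathbb P(N=0)\le e^{-\mu^2/(\mu+\Delta)}\le e^{-\mu+\Delta}.\tag{3}$$
Our families are defined by finitely many linear inequalities in the times. So (3) follows from its discrete version by cutting time into cells and letting the mesh tend to $0$ with $n$ fixed.

**Lemma 5 (comparison).** Suppose that edges carry independent single labels, each with density at least $\varrho$ on an interval $I$. For any family of journeys in $I$, the probability that some member is present is at least the corresponding probability when edges carry independent Poisson processes of rate $\varrho$.

*Proof.* Switch the edges from one model to the other, one at a time. When switching $e$, condition on all other edges. A journey uses $e$ at most once. So either a member is already present, or there is a set $J\subseteq I$ such that a member is present exactly when $e$ has a label in $J$. This has probability at least $\varrho|J|$ in the first model, and $1-e^{-\varrho|J|}\le\varrho|J|$ in the second. ∎

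### 2.2 Yule trees

The ancestral birth-time sequences of generation $k$ have Lebesgue intensity on $\{0<s_1<\dots<s_k\}$. Hence $\mathbb E\sum_{y\in\mathcal T(s)}a^{|y|}=e^{as}$.

Biggins's theorem [6] concerns a supercritical branching random walk with Laplace transform $m(\theta)$. It says that the additive martingale has an almost surely positive limit on survival if its first term is in $L\log L$ and $\theta m'(\theta)/m(\theta)<\log m(\theta)$. Apply it at integer times, with generations as positions and $\theta=\log a$. Here $\log m(\theta)=e^\theta$, and
$$\mathbb EW_a(1)^2=1+a^2\int_0^1e^{(a^2-2a)s}\,ds<\infty.$$
Thus $0<W_a<\infty$ almost surely for $0<a<e$.

Splitting at the first birth gives
$$W_a\overset d=\mathsf U^a(W+a\widetilde W),\tag{4}$$
where $\mathsf U$ is uniform on $[0,1]$, the variables $W,\widetilde W$ are copies of $W_a$, and all three are independent.

For $a<e$, choose $q\in(1,2]$ with $a^q<qa$. The weights $w_y=a^{|y|}e^{-aR}$, for $y\in\mathcal T(R)$, satisfy $\mathbb E\sum_yw_y^q=e^{(a^q-qa)R}\to0$. Therefore
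$$\sum_{y\in\mathcal T(R)}w_y^2\to0\quad\text{in probability as }R\to\infty.\tag{5}$$

**Lemma 6 (tree coupling).** Let $t=O(\log n)$, and fix a bounded number of distinct root vertices. For each root, prescribe a prefix-closed set of allowed time sequences in $[0,t]$. These are either all increasing, for journeys out of the root, or all decreasing, for journeys into it read backwards. Suppose that their total volume, summed over all lengths, is at most $n^{o(1)}$.

Then the trees of allowed journeys can be coupled with independent Yule trees, shifted or reversed in time and pruned to the allowed sequences. Whp the trees agree and no vertex occurs twice in them. Whp they are found by an exploration that examines only edges incident with discovered vertices.

*Proof.* Process discovered vertices one at a time. When processing $y$, reveal the points at allowed times on the edges from $y$ to undiscovered vertices. These edges have not been examined before.

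If $d$ vertices have been discovered, the revealed times form a Poisson process of rate $1-d/n$. With error probability at most $(dt+t^2)/n$, it agrees with a rate-one process and its points lie on distinct edges. The pruned Yule trees have expected size at most $n^{o(1)}$, so whp they have at most $n^{1/4}$ individuals. The total error is therefore $o(1)$.

An allowed journey can be missed only if an edge between two discovered vertices carries an unrevealed point in $[0,t]$. With at most $n^{1/4}$ discovered vertices, this has probability at most $n^{1/2}t/n$. ∎

## 3. The overlap estimate

For a journey of length $k$ in $[0,T]$, put $\theta=k/T$ and $\xi_i=\theta s_i-i$. For $K\ge2$, call the journey *$K$-regular* if
$$|\xi_i|\le K\min(i,k+1-i)^{2/3}\qquad(1\le i\le k).$$

For uniform order statistics, binomial Chernoff bounds give $\mathbb P(|\xi_i|>y)\le2\exp(-y^2/(2(i+y)))$. Moreover, $\xi_{k+1-i}$ has the law of $-\xi_i-1$. So the proportion of time sequences that are not $K$-regular is at most
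$$\varepsilon_K:=4\sum_{i\ge1}e^{-(K-1)i^{1/3}/4},$$
which tends to $0$ as $K\to\infty$.

**Lemma 7.** Fix $K$. Let $T=\Theta(\log n)$ and $k/T\to a>0$. Plant any journey $P$ of length $O(\log n)$ from $u$ to $v$ in $[0,T]$. Consider the $K$-regular journeys $Q$ of length $k$ in $[0,T]$ that are present in $\Pi\cup P$ and share a point with $P$.

**(i)** Suppose that $a<e$ and $T^k/k!=O(n)$. Let $u'$ equal $u$ or lie off $P$, and let $v'$ equal $v$ or lie off $P$. The expected number of such $Q\neq P$ from $u'$ to $v'$ is at most
$$C_K\frac{T^k}{n\,k!}\mathbf 1\{u'=u\text{ or }v'=v\}+n^{-1+o(1)},$$
where $C_K\ge1$ depends only on $K$ and $a$.

**(ii)** Suppose that $a>e$ and that $P$ has length $k$. Allow $Q$ arbitrary endpoints, but exclude those $Q$ whose shared points form a single run of more than $k-R$ consecutive points. The expected number of remaining $Q$ is at most $\delta_K(R)+n^{-1+o(1)}$, where $\delta_K(0)<\infty$ and $\delta_K(R)\to0$ as $R\to\infty$.

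*Proof.* Two shared points are consecutive in $Q$ exactly when their edges meet, and so exactly when they are consecutive in $P$. Thus the shared points form $j\ge1$ runs, which occur in the same order in both journeys. The other points of $Q$ form $j+1$ *gaps*, of which only the first and last can be empty.

A *pattern* specifies the runs in $P$, their positions in $Q$, and their orientations. There are $(\log n)^{O(j)}$ patterns with $j$ runs. A pattern determines $\xi_i$ at each shared position $i$ of $Q$. We need only consider patterns for which these values satisfy the regularity bounds.

Put $s_0=0$ and $s_{k+1}=T$, so that $\xi_0=0$ and $\xi_{k+1}=-1$. Let $\rho=1-\log\theta$. A gap of $m$ points between positions $i$ and $i'=i+m+1$ has duration $d$, where $\theta d=m+1+\xi_{i'}-\xi_i$. Since $y^m/m!\le e^y/\sqrt{m+1}$ for $y\ge0$, the volume of its possible times is
$$\frac{d^m}{m!}\le\frac{\exp(\rho m+1+|\xi_i|+|\xi_{i'}|)}{\sqrt{m+1}}.\tag{6}$$

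Call a nonempty gap *pinned* if both its end vertices are prescribed. A gap has intensity factor $n^{-m}$. Its new vertices can be chosen in at most $n^{m-1}$ ways if it is pinned, and at most $n^m$ ways otherwise. So a pattern with $g$ pinned gaps contributes at most $n^{-g}$ times the product of the bounds (6).

Always $g\ge j-1$. All patterns with given $j$ and $g$ together contribute at most
$$n^{-g}\max(1,e^{\rho k})\,\eta^j,\qquad\text{where }\eta=\exp\bigl(O(\log^{2/3}n)\bigr)=n^{o(1)}.\tag{7}$$

(i) Here $\rho\to1-\log a>0$, and every nonempty gap is pinned. Also
$$e^{\rho k}=(eT/k)^k\le e\sqrt k\,T^k/k!\le n^{1+o(1)}.$$
By (7), the patterns with $g\ge2$ contribute at most $n^{-1+o(1)}$ in total. If $g=0$, then $Q=P$.

If $g=1$, then $Q$ consists of $i$ shared points, a gap of $m=k-i-i'$ points, and $i'$ shared points, where $i+i'\ge1$. If $i\ge1$, then $u'=u$ and the first $i$ points of $Q$ are those of $P$. The same holds at the other end. Thus $(i,i')$ determines the pattern. By (6) and $k/(m+1)\le1+i+i'$, these patterns contribute at most
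$$\frac{T^k}{n\,k!}\,e^3\sum_{i,i'\ge0}\sqrt{1+i+i'}\,\exp\bigl(-\rho(i+i')+Ki^{2/3}+Ki'^{\,2/3}\bigr).$$
The sum is bounded in terms of $K$ and $a$.

(ii) Now $\rho\to1-\log a<0$. By (7), the patterns with $j\ge2$ contribute at most $n^{-1+o(1)}$. If $j=1$ and the end gaps have $m$ and $m'$ points, the run has $m+m'+1$ possible positions in $P$. By (6), the patterns that are not excluded contribute at most
$$\sum_{m+m'\ge R}2(m+m'+1)\exp\bigl(\rho(m+m')+3+K(m+1)^{2/3}+K(m'+1)^{2/3}\bigr).$$
For large $n$ this is bounded by the tail of a fixed convergent series. ∎

## 4. Fixed endpoints

Let $\mathcal K$ be a nonempty set of integers. Call $(T,\mathcal K)$ *admissible with slope* $a\in(0,e)$ if $T=\Theta(\log n)$, if $k/T\to a$ uniformly for $k\in\mathcal K$, and if
$$\lambda:=\sum_{k\in\mathcal K}\frac{T^k}{n\,k!}=O(1).$$

**Proposition 8.** Let $(T,\mathcal K)$ be admissible, and fix finitely many distinct vertices $u_i,v_j$. The probability that every $u_i$ is joined to every $v_j$ by a journey in $[0,T]$ with length in $\mathcal K$ is
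$$\mathbb E\prod_{i,j}\bigl(1-e^{-\lambda W_iW'_j}\bigr)+o(1),$$
where $W_i,W'_j$ are independent copies of $W_a$.

*Proof.* By inclusion–exclusion, it suffices to show for every set $\mathcal E$ of index pairs that
$$\mathbb P(\text{no pair in }\mathcal E\text{ is joined})=\mathbb E\exp\Bigl(-\lambda\sum_{(i,j)\in\mathcal E}W_iW_j'\Bigr)+o(1).\tag{8}$$

Fix $R$ and condition on $\Pi$ in $[0,R]\cup[T-R,T]$. Let $A_i$ be the tree of journeys out of $u_i$ in the first window. Let $B_j$ be the tree of journeys into $v_j$ in the second. By Lemma 6, we may assume that these are vertex-disjoint independent copies of $\mathcal T(R)$. Their sizes are tight, so we may treat them as bounded when $n\to\infty$. Put $A=\bigcup A_i$, $B=\bigcup B_j$ and $w_y=a^{|y|}e^{-aR}$.

Let $\mathcal F$ consist of the journeys in $(R,T-R)$ from some $y\in A_i$ to some $y'\in B_j$, with $(i,j)\in\mathcal E$ and length in $\mathcal K-|y|-|y'|$. By (1), a given pair $(y,y')$ contributes mean $(1+o(1))\lambda w_yw_{y'}$. Hence $\mathcal F$ has mean $\lambda S_R+o(1)$, where
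$$S_R=\sum_{(i,j)\in\mathcal E}W_i(R)W'_j(R).$$

Let $\mathcal F'$ consist of the $K$-regular members of $\mathcal F$ with no interior vertex in $A\cup B$. Its mean is at least $(1-\varepsilon_K)\lambda S_R-o(1)$. By Lemma 7(i), it satisfies $\Delta\le C_K\lambda^2\zeta_R+o(1)$, where
$$\zeta_R=\Bigl(\sum_{y\in A}w_y^2\Bigr)\Bigl(\sum_{y\in B}w_y\Bigr)^2+\Bigl(\sum_{y\in A}w_y\Bigr)^2\sum_{y\in B}w_y^2.$$

If a pair in $\mathcal E$ is joined, then a member of $\mathcal F$ is present. If a member of $\mathcal F'$ is present, then a pair in $\mathcal E$ is joined. By (3), up to $o(1)$, the conditional probability that no pair is joined lies between
$$e^{-\lambda S_R}\qquad\text{and}\qquad\min\bigl\{1,\exp\bigl(-(1-\varepsilon_K)\lambda S_R+C_K\lambda^2\zeta_R\bigr)\bigr\}.$$
By (5), $\zeta_R\to0$ in probability as $R\to\infty$. Take expectations and let $n$, then $R$, then $K$ tend to infinity. This proves (8). ∎

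We use three instances of the proposition. In each, $s$ is bounded.

**(I)** Let $c>1$, $T=c\log n+o(1)$, $k=\Lambda(\beta(c),c)+z$ and $\mathcal K=\mathbb Z\cap[k,k+\sqrt{\log n}]$. Then $a=\beta(c)/c>1$, and (2) gives
$$\lambda=\frac{a^{-z}}{(1-1/a)\sqrt{2\pi\beta(c)}}+o(1).$$
The terms (1) decrease geometrically above $k$, so longer journeys have total mean $o(1)$. Thus "length in $\mathcal K$" may be replaced by "length at least $k$".

**(II)** Let $c'>1$, $T=c'\log n+s$, $k=\Lambda(\gamma(c'),c')+z$ and $\mathcal K=\mathbb Z\cap[k-\sqrt{\log n},k]$. Then $a=\gamma(c')/c'<1$ and
$$\lambda=\frac{a^{-z}e^{as}}{(1-a)\sqrt{2\pi\gamma(c')}}+o(1).$$
In the same way, "length in $\mathcal K$" may be replaced by "length at most $k$".

**(III)** Let $T=\log n+s$ and $\mathcal K=\{k:|k-\log n|\le\log^{2/3}n\}$. Then $a=1$. By Poisson tail bounds, $\lambda=e^s+o(1)$ and the length restriction may be dropped.

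Together with (T), these give the formula in Theorem 1(a) and the formulas for $r=0$ in Theorems 2 and 3. Since $0<W_a<\infty$, the function $F_0(a,\lambda)$ tends to $0$ as $\lambda\to0$ and to $1$ as $\lambda\to\infty$. This proves the corresponding $O_{\mathbb P}(1)$ statements.

## 5. Longest paths with free endpoints

For $r=1,2$, we have $L_r\ge k$ exactly when there is a suitable increasing path of length $k$. By (T), we may work with $\Pi$. In both cases the $O_{\mathbb P}(1)$ statement follows from the limit formula.

### 5.1 Proof of Theorem 1(b)

Here $k=et-\frac32\log t+O(1)$, so $t^k/k!\le e^{et-k}=O(t^{3/2})$.

Call an increasing sequence $(s_1,\dots,s_i)$ in $[0,t]$, with $i\le k$, *fast* if $es_j\le j+t^{2/3}$ for all $j\le i$. The fast sequences form a prefix-closed set. Their total volume is at most
$$\sum_{i\le k}\frac{((i+t^{2/3})/e)^i}{i!}\le(k+1)e^{t^{2/3}}=n^{o(1)}.$$

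Suppose that a sequence of length $k$ violates the condition at $j$. Then fewer than $j$ of its points lie below $(j+t^{2/3})/e$. For uniform points the expected number is $j+t^{2/3}-O(\log t)$. By Hoeffding's inequality, the non-fast sequences of length $k$ therefore have volume at most
$$O(t^{3/2})\,k\,e^{-\Omega(t^{1/3})}=o(1).$$
So whp there are no such journeys from vertex $1$, and no such individuals in the Yule tree. Lemma 6, applied to the fast sequences, now gives
$$\mathbb P(L_1<k)=\mathbb P(\mathcal T(t)\text{ has no individual of generation }k)+o(1).\tag{9}$$

We use Aïdékon's theorem [3, Theorem 1.1], which allows infinitely many children. Consider a supercritical non-lattice branching random walk $\psi$ whose first generation satisfies
$$\mathbb E\sum e^{-\psi}=1,\qquad\mathbb E\sum\psi e^{-\psi}=0,\qquad\mathbb E\sum\psi^2e^{-\psi}<\infty.$$
Suppose also that $X=\sum e^{-\psi}$ and $\widetilde X=\sum\psi_+e^{-\psi}$ satisfy $\mathbb E[X\log_+^2X]<\infty$ and $\mathbb E[\widetilde X\log_+\widetilde X]<\infty$. Then
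$$Z=\lim_{k\to\infty}\sum_{|y|=k}\psi(y)e^{-\psi(y)}$$
exists and is positive on survival. Moreover, for some $C_*\in(0,\infty)$ and every real $x$,
$$\mathbb P\Bigl(\min_{|y|=k}\psi(y)\ge\tfrac32\log k+x\Bigr)\to\mathbb E\,e^{-C_*e^xZ}.$$
The limit is continuous and monotone in $x$, so the convergence is locally uniform.

Give an individual $y$ of the Yule tree, born at time $s$, the position $\psi(y)=es-|y|$. The displacements form a Poisson process of intensity $1/e$ on $(-1,\infty)$. The three displayed conditions follow by integration, and $X,\widetilde X$ have finite variance.

The event on the right of (9) is $\min_{|y|=k}\psi(y)>et-k$. Since
$$et-k=\tfrac32\log k-z-\tfrac32\log(ec)+o(1),$$
the result follows. ∎

### 5.2 Proof of Theorem 1(c)

Let $N$ count all journeys of length $k$ in $[0,t]$, and let $N_K$ count the $K$-regular ones. By (1) and (2),
$$\mu:=\mathbb EN=a^{-z}/\sqrt{2\pi\alpha}+o(1).$$

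Plant a uniformly random journey $P=(v_0,\dots,v_k;s_1,\dots,s_k)$, independent of $\Pi$. Let $Y$ count the journeys of length $k$ in $[0,t]$ that are present in $\Pi\cup P$ and use a point of $P$. The Mecke formula gives
$$\mathbb E[Nf(N)]=\mu\,\mathbb Ef(N+Y).\tag{10}$$
Let $Y_R$ count those journeys whose shared points are exactly the points $i+1,\dots,k-j$ of $P$, for some $0\le i,j<R$.

**Step 1: truncation.** We claim that
$$\lim_{R\to\infty}\limsup_{n\to\infty}\mathbb P(Y\ne Y_R)=0.\tag{11}$$
By Lemma 7(ii), $\mathbb EN_{K'}^2$ is bounded for each fixed $K'$. By the Mecke formula and Cauchy–Schwarz, the probability that $\Pi\cup P$ contains a journey of length $k$ in $[0,t]$ that is not $K$-regular is
$$\mu^{-1}\mathbb E\bigl[N\mathbf 1\{N\ne N_K\}\bigr]\le\varepsilon_{K'}+\mu^{-1}\bigl(\varepsilon_K\,\mu\,\mathbb EN_{K'}^2\bigr)^{1/2}.$$
This is arbitrarily small if we choose first $K'$ and then $K$ large. By Lemma 7(ii), the expected number of $K$-regular journeys counted by $Y-Y_R$ is at most $\delta_K(R)+o(1)$. This proves (11).

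**Step 2: the law of $Y$.** Fix $R$. The vectors $(s_{i+1})_{0\le i<R}$ and $(t-s_{k-j})_{0\le j<R}$ converge jointly to $(\Gamma_{i+1}/a)_{0\le i<R}$ and $(\Gamma'_{j+1}/a)_{0\le j<R}$. Their densities converge, so this holds in total variation.

For $i,j<R$, explore the journeys of $\Pi$ into $v_i$ during $[0,s_{i+1})$, and out of $v_{k-j}$ during $(s_{k-j},t]$. By Lemma 6, whp these form disjoint independent Yule trees. Their total vertex set $S$ has size $O_{\mathbb P}(1)$. By symmetry, whp $S$ contains no vertex of $P$ other than the roots.

On these events, a journey counted by $Y_R$ is exactly a choice of $i,j$ and of one individual from each of the two corresponding trees, with generations summing to $i+j$. Hence $Y_R$ converges in law to $\Xi_{a,R}$, the part of the sum defining $\Xi_a$ with $i,j<R$. This convergence holds jointly for any two values of $R$.

By (11), $\sup_{R'>R}\mathbb P(\Xi_{a,R'}\ne\Xi_{a,R})\to0$ as $R\to\infty$. So $\Xi_a<\infty$ almost surely, and $Y$ converges in law to $\Xi_a$. The term $i=j=0$ shows that $\Xi_a\ge1$.

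**Step 3: asymptotic independence.** Let $N^S$ count the journeys counted by $N$ that avoid $S$. Given $P$ and the exploration, the edges outside $S$ are unexamined. For a fixed set $S$, the expected number of journeys meeting $S$ is at most $\mu(k+1)|S|/n$.

It follows that the conditional law of $N^S$ is within $o_{\mathbb P}(1)$ of the law of $N$ in total variation, and that $\mathbb EN^S=\mu-o(1)$. Since $N^S\le N$, we have $N^S=N$ whp. So $N$ is asymptotically independent of $Y_R$. By (11), it is also asymptotically independent of $Y$.

**Step 4: conclusion.** Let $g(x)=\mathbb Ex^N$. By (10) and Steps 2 and 3, for each $x\in(0,1)$,
$$g'(x)=\mu\,\mathbb E[x^{\Xi_a-1}]\,g(x)+o(1).$$
We have $0\le g'\le\mu$, and $g\ge e^{-\mu}$ by (3). Divide by $g$ and integrate over $(0,1)$. Dominated convergence gives
$$-\log\mathbb P(N=0)=\mu\,\mathbb E[1/\Xi_a]+o(1).\qquad∎$$

## 6. Shortest paths with free endpoints

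We need a tail bound with exponent greater than $1$.

**Lemma 9.** Let $(T,\mathcal K)$ be admissible with slope $a$ and $\lambda\to1$. There are constants $M,C$, depending only on $a$, such that the following holds for large $n$ and all $s\le4\log n$. Given disjoint two-element vertex sets $S,S'$ and a window of length $T+s$, there is a journey from $S$ to $S'$ in that window of length at most $\max\mathcal K+2M$, except with probability at most $Ce^{-3s/2}$.

*Proof.* First take disjoint sets $A,B$ of size $m\le\log^2n$, and fix $K$ with $\varepsilon_K\le1/4$. Consider the $K$-regular journeys from $A$ to $B$ in a window of length $T$, with length in $\mathcal K$ and interior outside $A\cup B$. This family has $\mu\ge m^2/2$. Lemma 7(i) gives $\Delta\le3C_Km\mu$. By (3),
$$\mathbb P(\text{no such journey})\le e^{-\kappa m},\qquad\kappa=1/(8C_K).\tag{12}$$

The lemma is trivial for $s\le0$, so assume $s>0$. Fix an integer $M\ge\max(300,75/\kappa)$.

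Starting at the beginning of the window, let $\sigma$ be the time needed for the set reachable from $S$ to grow to size $M$. It is a sum of independent exponential variables with rates $i(n-i)/n\ge1.9$, for $2\le i<M$. Hence $\mathbb Ee^{1.8\sigma}\le19^M$.

Let $A$ be the set of new neighbours of these $M$ vertices during the next $s/20$ time units. Its size is binomial with mean at least $Ms/25$. Thus $|A|\ge Ms/50$ except with probability $e^{-Ms/200}$.

Define $\sigma'$ and $B$ in the same way, going backwards from $S'$ at the end of the window in an independent copy of $\Pi$. Then
$$\mathbb P(\sigma+\sigma'>0.9s)\le19^{2M}e^{-1.62s}.$$
If $\sigma+\sigma'\le0.9s$, the two explorations use disjoint time intervals. By the strong Markov property they can then be realised in the same $\Pi$, with an unexamined window of length at least $T$ between them.

If $A\cap B=\emptyset$, apply (12) in that window to subsets of size $\lceil Ms/50\rceil$. If $A$ and $B$ meet, no middle journey is needed. In either case we obtain a walk from $S$ to $S'$ with increasing times and at most $\max\mathcal K+2M$ steps. Erasing loops gives a journey. By the choice of $M$, the total failure probability is at most $(19^{2M}+3)e^{-3s/2}$. ∎

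### Proof of Theorems 2 and 3 for $r=1,2$

Write the claimed limit as $F_r(a,\lambda_0)$, and put $t_0=t-r\log n$. Call a pair $(u,v)$ *bad* if $\ell(u,v)>k$ in the setting of Theorem 2, or if $\ell(u,v)=\infty$ in the setting of Theorem 3. For $r=1$, consider only pairs with $u=1$.

**Step 1: a bound for one pair in $G$.** For Theorem 2, apply Lemma 9 with $\mathcal K=\{k'\}$, where $k'=k-2-2M$, and with $T$ defined by $T^{k'}/k'!=n$. By (2),
$$T=t_0+a^{-1}z\log a+C_0+o(1),$$
where $C_0$ does not depend on $z$. For Theorem 3, apply it with $T=\log n$ and $\mathcal K$ as in (III).

In both cases, the failure probability for a window of length $t_0+s$, with $s\le3\log n$, is at most $C_ze^{-3s/2}$. Here $C_z\to0$ as $z\to\infty$; for Theorem 2 this uses $a<1$. Below we absorb absolute factors into $C_z$.

Let $X_u$ be the least label at $u$ in $G$, and let $t-X'_v$ be the greatest label at $v$ in $G$. Set these variables to $\infty$ at isolated vertices. We claim that, for $h_1+h_2<t$,
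$$\mathbb P\bigl((u,v)\text{ bad},\ X_u\le h_1,\ X'_v\le h_2\bigr)\le C_z\,n^{-3r/2}e^{(h_1+h_2)/2}.\tag{13}$$

Let $uu'$ and $vv'$ be the edges carrying these two labels. If they meet, then $\ell(u,v)\le2$. On the event that they are disjoint, the density of $(X_u,X'_v)$ at $(x,y)$ is at most
$$e^{-(n-3)x/n}\bigl(1-(1-p)y/n\bigr)^{n-3}\le2e^{-x-y}.$$

Given $x,y,u',v'$, all other labels are independent, with density at least $(1-p)/n$ on $(x,t-y)$. A minimal journey from $\{u,u'\}$ to $\{v,v'\}$ in this window uses neither $uu'$ nor $vv'$. Adding at most these two edges gives an increasing path from $u$ to $v$.

Apply Lemma 5 and rescale time. The window becomes one of length
$$(1-p)(t-x-y)=t_0+r\log n-x-y-o(1).$$
So the conditional probability that $(u,v)$ is bad is at most $C_zn^{-3r/2}e^{3(x+y)/2}$. Integrating over $x\le h_1$ and $y\le h_2$ proves (13).

**Step 2: upper tightness.** Fix $b>0$. Each of $X_u,X'_v$ exceeds a given $h\le t$ with probability at most $2e^{-h}$. So, except with probability $4e^{-b}$, all the pairs under consideration satisfy
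$$X_u\le(r-1)\log n+b,\qquad X'_v\le\log n+b.\tag{14}$$
Summing (13) over at most $n^r$ pairs shows that a bad pair exists with probability at most $4e^{-b}+C_ze^b$. This is arbitrarily small if first $b$ and then $z$ is large.

**Step 3: reduction to slow vertices.** Put $h=\log n-3b$. Let $V$ be the set of vertices incident with no point of $\Pi$ in $[t-h,t]$. For $r=2$, define $U$ in the same way using $[0,h]$. For $r=1$, put $U=\{1\}$.

For $r=2$, every $u\notin U$ has $X_u\le h$. Whp every $v\notin V$ has $X'_v\le h$. Indeed, an exception has $X'_v>h$ and lies on an edge with two points in $[0,t]$. The expected number of such vertices is $O(n^2(t/n)^2e^{-h})=o(1)$.

Use (13) with one of the two bounds in (14) replaced by $h$. This gives
$$\mathbb P(\text{there is a bad pair outside }U\times V)\le(4+2C_z)e^{-b}+o(1).\tag{15}$$

**Step 4: the slow vertices.** By the classical Poisson law for isolated vertices [13], $|V|$ converges in law to $\mathrm{Poisson}(e^{3b})$. For $r=2$, so does $|U|$, independently. Whp $U\cap V=\emptyset$.

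Every journey in $[0,t]$ from $U$ to $V$ lies in the remaining window, which has length $t-rh=t_0+3rb$. The process in that window is independent of $U$ and $V$.

The estimate behind (T) applies to these pairs too. Indeed, conditioning on $u\in U$ and $v\in V$ only deletes points outside that window, and $\mathbb E|U||V|=O(1)$. Proposition 8, in instance (II) or (III), therefore gives
$$\mathbb P(\text{no bad pair in }U\times V)=\mathbb E\prod_{i\le|U|,\ j\le|V|}\bigl(1-\exp(-\lambda_0e^{3rab}W_iW'_j)\bigr)+o(1).$$

By (4), a $\mathrm{Poisson}(e^{3b})$ number of independent copies of $e^{3ab}W_a$ has the same law as the points of $\mathcal P_a$ with $\Gamma_i\le e^{3b}$. Let $n\to\infty$ and then $b\to\infty$. By monotone convergence, the expectation tends to $F_r(a,\lambda_0)$. Together with (15), this proves both limit formulas.

Lower tightness of $D_r$ follows because $F_r(a,\lambda)\to0$ as $\lambda\to0$.

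Finally, for $a=1$ the martingale limit is a standard exponential variable. Since $\mathbb E[1/(W+\widetilde W)]=1$, the mapping theorem shows that $\mathcal P_1$ is a rate-one Poisson process. This gives the last formula in Theorem 3. ∎

## 7. Constant $p$: proof of Theorem 4

Let $H(x)=-x\log x-(1-x)\log(1-x)$. The function $x(1-x)^{(1-x)/x}=e^{-H(x)/x}$ increases strictly from $0$ to $1$. Hence $H(x)+x\log p$ is positive for $0<x<x_p$ and negative for $x>x_p$.

The expected number of increasing paths of length $k$ is at most $n\binom nkp^k$. This gives $L_2\le(x_p+o(1))n$ whp.

It remains to show that $L_0\ge xn-o(n)$ whp for every fixed $x\in(0,x_p)$. Generate the graph from uniform labels on $[0,n]$, keeping those at most $t=pn$. By Lemma 5, it suffices to find the required journey in $\Pi$ during $[0,t]$.

**Step 1: a weak second moment bound.** Fix a small $\delta>0$ and a large integer $m$. Choose a set $V'$ of $n'=\lfloor(1-\delta)n\rfloor$ vertices, not containing $1$ or $2$. The other vertices, apart from $1$ and $2$, form the *reservoir*.

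Split $[0,t]$ into $b=\lfloor xn/m\rfloor$ blocks of length $\tau=t/b=\Theta(1)$, and put $k=bm$. Call a journey in $V'$ *balanced* if it has exactly $m$ points in each block. Let $N$ count the present balanced journeys. Writing $(n')_j$ for the falling factorial,
$$\mathbb EN=(n')_{k+1}\,n^{-k}\Bigl(\frac{\tau^m}{m!}\Bigr)^b\ge\binom{n'}kp^k\,(e\sqrt m)^{-b}.$$
Choose $\delta<1-x$ and $m$ so that this grows exponentially in $n$.

Let $\nu=((n')_{k+1})^{1/(k+1)}$. Then $\nu=\Theta(n)$ and $\nu\le n$. Also $(n')_j\ge\nu^j$ for $j\le k+1$. Since $\mathbb EN\ge\nu$, we have
$$m!/\tau^m\le(\nu/n)^m.\tag{16}$$

Plant a balanced journey, and fix a subset of $i$ of its points forming $j$ runs. We count balanced journeys $Q$ that share exactly this subset. Suppose that $f$ blocks are fully shared. At most $2j$ blocks are partly shared, so $0\le i-mf\le2jm$.

The positions and orientations of the runs in $Q$ can be chosen in at most $2^{2jm+j}$ ways. The other vertices can be chosen in $(n')_{k+1}/(n')_{i+j}$ ways. The new points have intensity factor $n^{-(k-i)}$. The volume of their times is $\tau^m/m!$ in an unshared block, $1$ in a fully shared block, and $O(1)$ in a partly shared block.

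By (16), the expected number of such $Q$, divided by $\mathbb EN$, is therefore at most
$$C^j\frac{n^i}{(n')_{i+j}}\Bigl(\frac{m!}{\tau^m}\Bigr)^f\le C^j\nu^{-j}(n/\nu)^{i-mf}\le(C'/n)^j,$$
where $C,C'$ do not depend on $n$. There are $\binom{k+1}{2j}$ subsets with $j$ runs. Hence
$$\frac{\mathbb EN^2}{(\mathbb EN)^2}\le\sum_{j\ge0}\frac{(C'n)^j}{(2j)!}\le e^{\sqrt{C'n}},$$
and so $\mathbb P(N>0)\ge e^{-\sqrt{C'n}}$.

**Step 2: concentration.** Let $d$ be the minimum, over all balanced journeys whether present or not, of the number of blocks in which the journey has a point missing from $\Pi$. The $b$ blocks are independent, and changing $\Pi$ in one block changes $d$ by at most $1$. The bounded differences inequality gives
$$e^{-\sqrt{C'n}}\le\mathbb P(d=0)\le e^{-2(\mathbb Ed)^2/b}.$$
Thus $\mathbb Ed=O(n^{3/4})$, and $d\le n^{4/5}$ whp.

Take a journey attaining $d$, chosen using only the points inside $V'$. Partition the blocks into consecutive groups of $\Theta(n^{1/10})$ blocks. Delete the points of the journey in the first group, in the last group, and in every group containing a missing point. This deletes $O(n^{9/10})$ points.

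What remains is a sequence of at most $n^{4/5}+1$ vertex-disjoint present journeys, of total length $xn-o(n)$. Before, between and after them there are time intervals of length $\Omega(n^{1/10})$.

**Step 3: reconnection.** We join $1$, these journeys, and $2$ in order, using $19$ new reservoir vertices for each connection. This uses $o(n)$ reservoir vertices in total. Edges meeting the reservoir have not been examined, and different connections use disjoint time intervals.

To join $y$ to $y'$, split the available interval into $20$ equal parts. Choose disjoint sets $R_1,\dots,R_{19}$, each of $\lfloor\delta n/40\rfloor$ unused reservoir vertices. Put $A_0=\{y\}$. Let $A_i$ consist of the vertices of $R_i$ joined to $A_{i-1}$ during the $i$th part.

If $|A_{i-1}|\ge n^{(i-1)/20}$, then $|A_i|$ is binomial with mean $\Omega(n^{(i+1)/20})$. By Chernoff's bound and induction, $|A_{19}|\ge n^{19/20}$ except with probability $\exp(-\Omega(n^{1/10}))$. Then $A_{19}$ is joined to $y'$ during the last part, except with probability $\exp(-\Omega(n^{1/20}))$.

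By a union bound, whp all connections succeed. The result is a journey from $1$ to $2$ of length at least $xn-o(n)$. Since $L_0\le L_1\le L_2$, the theorem follows. ∎

## References

1. L. Addario-Berry, N. Broutin, G. Lugosi. The longest minimum-weight path in a complete graph. *Combin. Probab. Comput.* 19 (2010).
2. L. Addario-Berry, K. Ford. Poisson–Dirichlet branching random walks. *Ann. Appl. Probab.* 23 (2013).
3. E. Aïdékon. Convergence in law of the minimum of a branching random walk. *Ann. Probab.* 41 (2013); arXiv:1101.1810.
4. O. Angel, A. Ferber, B. Sudakov, V. Tassion. Long monotone trails in random edge-labellings of random graphs. *Combin. Probab. Comput.* 29 (2020); arXiv:1808.07351.
5. S. Bhamidi, R. van der Hofstad. Diameter of the stochastic mean-field model of distance. *Combin. Probab. Comput.* 26 (2017); arXiv:1306.0208.
6. J. D. Biggins. Martingale convergence in the branching random walk. *J. Appl. Probab.* 14 (1977).
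7. N. Broutin, N. Kamčev, G. Lugosi. Increasing paths in random temporal graphs. *Ann. Appl. Probab.* 34 (2024), 5498–5521; arXiv:2306.11401.
8. S. Burova, F. Calvillo. Temporal inhomogeneous random graphs. arXiv:2611.32717 (2026).
9. S. Burova, G. Lugosi, G. Perarnau. The temporal stochastic block model. arXiv:2606.09488 (2026).
10. A. Casteigts, M. Raskin, M. Renken, V. Zamaraev. Sharp thresholds in random simple temporal graphs. *SIAM J. Comput.* 53 (2024), 346–388.
11. A. Frieze. On the independence number of random graphs. *Discrete Math.* 81 (1990).
12. S. Janson. One, two and three times $\log n/n$ for paths in a complete graph with random weights. *Combin. Probab. Comput.* 8 (1999), 347–361.
13. S. Janson, T. Łuczak, A. Ruciński. *Random Graphs.* Wiley, 2000.
14. M. Lavrov, P.-S. Loh. Increasing Hamiltonian paths in random edge orderings. *Random Structures Algorithms* 48 (2016), 588–611.
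15. A. Martinsson. Most edge-orderings of $K_n$ have maximal altitude. *Random Structures Algorithms* 54 (2019); arXiv:1605.07204.
16. C. McDiarmid. Clutter percolation and random graphs. *Math. Programming Stud.* 13 (1980).
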